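\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{On Uniform Bounds for the Oscillations of Multiplicative Functions Taking Values $\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be completely multiplicative with values $\pm1$, and suppose that up to $x$ it has $N$ negative values and $S$ sign changes. With no further assumption on $f$, which may depend on $x$, we prove that $S\gg N/(\log\log x)^{C}$, and that $S\asymp_A N$ whenever $N\ge x/(\log x)^A$. Under the prime tuples conjecture, this is the exact range in which $S\asymp N$ holds for every $f$.
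\end{abstract}

\section{Introduction}

For a completely multiplicative function $f$ with values $\pm1$, and a positive integer $x$, put
\[
S=\#\{n<x: f(n)=-f(n+1)\},\qquad N=\#\{n\le x: f(n)=-1\}.
\]
Each sign change involves a negative value, and each negative value is involved in at most two sign changes. Hence $S\le 2N$. How much smaller than $N$ can $S$ be?

Earlier work treats the case $N\asymp x$. For the Liouville function, Harman, Pintz and Wolke \cite{HPW} obtained $S>x/(\log x)^{7+o(1)}$. For general $f$, Hildebrand \cite{Hi} obtained $S\gg x/(\log\log x)^4$ for infinitely many $x$. Croot \cite{Cr} proved that if $f$ has mean value zero, then for all large $x$
\[
S>x\exp\big(-7(\log\log x)\sqrt{\log x}\big).
\]
Matom\"aki and Radziwi\l\l\ \cite{MR} raised this to $S\gg x$. Following Tao's logarithmic version \cite{Ta}, the two-point Elliott conjecture has now been proved in a preprint of OpenAI \cite{OA}. Together with Klurman's formula \cite{Kl}, it evaluates $\lim S/x$ for each fixed $f$. Strong error terms for functions of M\"obius type are given in \cite{Li,Hu}.

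All these estimates are measured against $x$. They do not give the order of $S$ when $f$ varies with $x$ and $N=o(x)$, as may happen for a Legendre symbol to a large modulus. The closest results for that situation concern gaps of additive functions. Elliott's inequality \cite[Theorem 10.1]{El} requires information about gaps as far as a power of $x$. Mangerel's mean square theorems \cite{Ma} work at a single scale, but under a hypothesis which rules out functions carried by the multiples of a sparse set of primes.

We remove the hypothesis from Croot's theorem, and obtain bounds that are uniform in $f$ and cover every size of $N$.

\begin{thm}\label{t1}
Let $f$ be any completely multiplicative function with values $\pm1$, let $x\ge16$, and suppose that $N\ge1$. Put
\[
\Lambda=\log\Big(3+\frac{\log(x/N)}{\log\log x}\Big).
\]
\begin{itemize}
\item[(i)] If $N\ge x\exp(-(\log x)^{1/200})$, then $S\gg N/\Lambda$. In particular, for every fixed $A>0$,
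\[
\frac{N}{\log(3+A)}\ll S\le 2N\qquad\text{whenever}\qquad N\ge\frac{x}{(\log x)^A}.
\]
\item[(ii)] In all cases, $S\gg N/(\log\log x)^C$.
\end{itemize}
The constant $C$ and the implied constants are absolute.
\end{thm}

One would like to have $S\gg N$ without any restriction. This turns out to be incompatible with the following case of the Hardy--Littlewood conjecture.

\medskip
\noindent{\bf Hypothesis HL.} For each finite set $\cR$ of positive integers and all large $T$, there are $\gg_\cR T/(\log T)^{|\cR|}$ integers $M\in(T,2T]$ such that $rM+1$ is prime for every $r\in\cR$.

\begin{thm}\label{t2}
Assume Hypothesis HL. If $A$ is large, and $x$ is large in terms of $A$, then there is an $f$ for which
\[
N\ge\frac{x}{(\log x)^A}\qquad\text{and}\qquad S\ll\frac{\log\log A}{\log A}\,N .
\]
Dickson's conjecture alone implies that $S/N$ can be arbitrarily small.
\end{thm}

\noindent{\bf Remark:} Theorem \ref{t1} is unconditional. When $N\asymp x$ it follows from \cite{MR}, and we use that case in the proof; what is new is the range $N=o(x)$. Three things are left open. There is a factor $\log\log A$ between the two theorems. The exponent in (ii) is presumably $1+o(1)$, whereas our proof gives $C=24012$. Finally, Theorem \ref{t2} is conditional. Some information about primes is unavoidable there: by Proposition \ref{p1} below, examples with $S/N\to0$ contain arbitrarily long strings of consecutive integers, each a prime times a number below $\exp((\log\log x)^{12})$.

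\medskip
The proof starts from Croot's observation that, if $S$ is small and $f(p)=f(q)$, then $f(n)=f(\fl{pn/q})$ for most $n$, and that such relations can be chained. We first show that if $S/N$ is small, then nearly all negative values occur at small multiples of very large primes. For this we run the argument of \cite{MR} with every error term proportional to $N$ instead of $x$. (We replace Ramar\'e's identity by the Tur\'an--Kubilius inequality, a known simplification found in Tao's lecture notes.) Next, the negative values are nearly invariant under $d\asymp N/S$ independent dilations, so they form clusters of size exponential in $d$. On such a cluster many linear forms are almost prime at once, and the sieve shows that this is rare. When $N$ is too small for a counting argument, we show that even a single very large cluster is impossible.

\section{Proof of Theorem \ref{t1}.}

Since $f(1)=1$, we have $S\ge1$ whenever $N\ge1$, so we may take $x$ to be large. No threshold or implied constant below depends on $f$. The letters $p$ and $q$ denote primes. Put
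\[
\cN=\{n\le x:f(n)=-1\},\qquad K=\exp((\log\log x)^{12}).
\]
Let $P$ be the set of primes in $\cN$, let $P_1=P\cap[1,x/K]$, and write
\[
E=\sum_{p\in P}\frac1p,\qquad E_1=\sum_{p\in P_1}\frac1p .
\]
At most $zE$ integers up to $z$ have a prime factor in $P$, and likewise for $P_1$. The theorem rests on three propositions. The first is used to prove the other two.

\begin{prop}\label{p1}
For each $\delta\in(0,1/2)$ there is an $\epsilon>0$ such that, if $x$ is large in terms of $\delta$ and $S\le\epsilon N$, then
\begin{equation}\label{structure}
xE_1\le\delta N,\qquad xE\ll N,\qquad E<(\log x)^{-1/2}.
\end{equation}
The implied constant is absolute.
\end{prop}

\begin{prop}\label{p2}
There are absolute constants $\epsilon_1>0$ and $d_0\in\mathbb N$ such that the following holds for large $x$. If $d$ is an integer with $d_0\le d\le\frac1{20}\log\log x$, and $S\le\epsilon_1N/d$, then $d\le8\Lambda+30$.
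\end{prop}

\begin{prop}\label{p3}
For large $x$ we have $S\gg N/(\log\log x)^{24012}$.
\end{prop}

Part (ii) is Proposition \ref{p3}. In the range of part (i) we have $\Lambda\le\frac1{200}\log\log x$, so Proposition \ref{p2} applies with $d=\lceil8\Lambda\rceil+d_0+31$. Its conclusion is false for this $d$. Therefore $S>\epsilon_1N/d\gg N/\Lambda$. \qed

\section{Proof of Proposition \ref{p1}.}

Fix a smooth function $0\le V\le1$ that is supported in $[1/4,3/4]$ and equals $1$ on $[1/3,2/3]$. Let $g$ be the indicator function of the positive integers having a prime factor in $P_1$, and set
\[
G(t)=\frac1x\sum_n g(n)V(n/x)n^{-it}.
\]
We shall often use the mean value theorem \cite[Theorem 9.1]{IK},
\begin{equation}\label{mv}
\int_{-T}^T\Big|\sum_{n\le M}a_nn^{-it}\Big|^2dt\ll(T+M)\sum_{n\le M}|a_n|^2 .
\end{equation}
The next two lemmas, like the later ones, are proved in Section \ref{lemmas}.

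\begin{lem}\label{l1}
We have $N\gg x\min(E,1)$. If $E\ge\eta>0$ and $x$ is large in terms of $\eta$, then $S\gg_\eta x$.
\end{lem}

\begin{lem}\label{l2}
For each $\eta>0$ there is an $H\ge1$ such that, if $E_1\le1$ and $x$ is large in terms of $\eta$, then
\[
\int_{-x/H}^{x/H}|G(t)|^2dt\ll\eta E_1+E_1^2,
\]
with an absolute implied constant.
\end{lem}

Let $\eta<1/10$ be a small constant multiple of $\delta$. If $\epsilon$ is small enough, Lemma \ref{l1} gives $E<\eta$ and $xE\ll N$. Put $h=\lceil H/\sqrt\eta\rceil$ and
\[
F(y)=\sum_{y<n\le ye^{4h/x}}g(n)V(n/x).
\]
This function vanishes for $y>x$. Plancherel's theorem in the variable $\log y$ gives
\[
\int_0^\infty F(y)^2dy\ll x^3\int_{\mathbb R}|G(t)|^2\min\Big(\frac{h^2}{x^2},\frac1{t^2}\Big)dt
\ll h^2x(\eta E_1+E_1^2)+H^2xE_1\ll\eta h^2xE_1 .
\]
Here we used Lemma \ref{l2} for $|t|\le x/H$, and (\ref{mv}) on dyadic ranges of larger $|t|$.

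Now consider the integers $n=mp\in[x/3,2x/3]$, where $p\in P_1$ and $m$ has no prime factor in $P$. They are distinct, they lie in $\cN$, and $g(n)V(n/x)=1$ for each of them. Their number is at least
\[
\sum_{p\in P_1}\Big(\frac{x}{3p}-1-\frac{2xE}{3p}\Big)\ge\frac{xE_1}6 .
\]
For all but $hS$ of them, $n-h,\dots,n$ all lie in $\cN$. For such an $n$, every $y\in[n-h,n)$ satisfies $\fl y\in\cN$ and $y<n\le ye^{4h/x}$. By Cauchy--Schwarz,
\[
h\Big(\frac{xE_1}6-hS\Big)\le\int_{\fl y\in\cN}F(y)\,dy\ll h(\eta NxE_1)^{1/2}.
\]
Thus $xE_1\ll hS+\eta N$. For suitable $\eta$ and $\epsilon$ this gives $xE_1\le\delta N$.

Finally, $N\le xE_1+x\sum_{x/K<p\le x}1/p$. It follows that $N\ll x\log K/\log x$, and so $E\ll N/x=o((\log x)^{-1/2})$. \qed

\section{Proof of Proposition \ref{p2}.}

We begin with some notation that is also used in the next section. Let $\delta$ be a small absolute constant, on which implied constants will not depend. Let $\epsilon\le\delta$ be as in Proposition \ref{p1}, and assume that $S\le\epsilon N$. Then (\ref{structure}) holds, and in particular $f(k)=1$ for every $k\le\sqrt{\log x}$.

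Put $X=x+1$, and let $\|\cdot\|$ be the norm of $L^1(0,X)$. Let $u(y)=1$ if $\fl y\in\cN$, let $u(y)=0$ otherwise, and write $u_k(y)=u(y/k)$. Then $\|u\|=N$, and $u$ has $S$ jumps in $(0,X)$. For integers $k\le\sqrt{\log x}$ and for $y<X$ we have $u_k(y)=u(k\fl{y/k})$. Hence
\begin{equation}\label{dil}
\|u-u_k\|\le kS .
\end{equation}
If $s=q'/q\in[1/2,1]$, then $u_q(y)=u_{q'}(sy)$, so that
\begin{equation}\label{ratio}
\int_0^X|u(y)-u(sy)|\,dy\le\|u-u_q\|+2\|u-u_{q'}\| .
\end{equation}

Let $\cB$ be the set of $y>0$ for which both $\fl y$ and $\fl y-1$ lie in $\cN$ and have no prime factor in $P_1$. Each of these two integers is at most $x$ and has a prime factor above $x/K$. Therefore
\begin{equation}\label{rough}
y\in\cB\ \Longrightarrow\ \fl y,\ \fl y-1\text{ exceed $x/K$ and have no prime factor in }(K,x/K].
\end{equation}
The indicator function $v$ of $\cB$ satisfies
\begin{equation}\label{uv}
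\|u-v\|\le S+2xE_1\le3\delta N .
\end{equation}
On average over $q$, the bound (\ref{dil}) can be improved by a logarithm.

\begin{lem}\label{l3}
Suppose that $\epsilon_1$ is small and $d_0$ is large in terms of $\delta$. Under the hypotheses of Proposition \ref{p2}, with $Y=3d\log d$, we have
\[
\sum_{Y<q\le2Y}\|u-u_q\|\ll\delta dN .
\]
\end{lem}

Choose primes $q_1<\dots<q_{2d}$ in $(Y,2Y]$, and put $s_i=q_{2i-1}/q_{2i}$. For $I\subseteq\{1,\dots,d\}$ let $s_I=\prod_{i\in I}s_i$. These numbers are distinct and lie in $[1/2,1]$. We shall estimate from both sides the measure of
\[
W=\{y>0: s_Iy\in\cB\text{ for at least $e^{d/4}$ sets }I\}\subseteq(0,2X).
\]

For the lower bound we use the unitary operators $U_s\phi(y)=s^{1/2}\phi(sy)$ on $L^2(0,\infty)$. The Mellin transform provides a probability measure $\mu$ on $\mathbb R$ such that $\langle U_sv,v\rangle=|\cB|\int s^{it}d\mu(t)$ for all $s>0$. By (\ref{ratio}), (\ref{uv}) and Lemma \ref{l3},
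\[
\int\sum_{i\le d}(1-\operatorname{Re}s_i^{it})\,d\mu(t)\le\sum_{i\le d}(1-s_i)+O(\delta d)\le1+O(\delta d)\le\frac d{20}.
\]
Put $w=\prod_{i\le d}(\frac23+\frac13U_{s_i})v$. For $|\xi|=1$ we have
\[
|\tfrac23+\tfrac13\xi|^2=1-\tfrac49(1-\operatorname{Re}\xi)\ge e^{-2(1-\operatorname{Re}\xi)}.
\]
So Jensen's inequality gives $\int w^2\ge e^{-d/10}|\cB|$. Since $0\le w\le1$ and $\int w\le2|\cB|$, it follows that $w\ge\frac14e^{-d/10}$ on a set of measure at least $\frac12e^{-d/10}|\cB|$. On the other hand, expanding the product shows that $w(y)\le(2/3)^d\#\{I:s_Iy\in\cB\}$. As $\log(3/2)-1/10>1/4$ and $d$ is large, that set is contained in $W$. Thus
\begin{equation}\label{Wlower}
|W|\gg e^{-d/10}N .
\end{equation}

For the upper bound, put $D=q_2q_4\cdots q_{2d}$, so that $2D^2<K$. Write $y=Dt+z$, with $t$ an integer and $0\le z<D$, and fix $z$. We then have $2^{d+1}$ linear forms in $t$,
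\[
\fl{s_Iy}-j=s_IDt+\fl{s_Iz}-j\qquad(j=0,1),
\]
whose coefficients are integers of modulus at most $D$. The rational roots of the two forms attached to $I$ differ by $1/(s_ID)$, so this ordered pair of roots determines $I$. Consequently, if $y\in W$, then by (\ref{rough}) there are $m=\lceil e^{d/8}\rceil$ forms with distinct roots whose values at $t$ have no prime factor in $(K,x/K]$.

There are at most $2^{(d+1)m}$ ways to choose these forms; fix one. Since $2D^2<K$, their roots remain distinct modulo each prime $p>K$. So $t$ avoids $m$ residue classes modulo each prime $p\in(K,e^{\sqrt{\log x}}]$. By the large sieve \cite[Theorem 7.14]{IK}, the number of such $t\le2X/D$ is
\[
\ll\frac xD\Big(\sum_{n\le x^{1/3}}\prod_{p\mid n}\frac m{p-m}\Big)^{-1},
\]
where $n$ runs over squarefree products of these primes. Their reciprocal sum is $(\frac12+o(1))\log\log x$. We can therefore form $\nu=\lceil\frac1{10}m\log\log x\rceil$ disjoint groups of them, each with $3\le\sum m/p\le4$. Because $m\le(\log x)^{1/100}$, a product of one prime from each group is at most $x^{1/3}$. So the sum over $n$ is at least $3^\nu\ge(\log x)^{m/10}$. Summing over the choices of forms and integrating over $z$, we get
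\[
|W|\ll x\big(2^{d+1}(\log x)^{-1/10}\big)^m\le x(\log x)^{-m/20}.
\]
Comparison with (\ref{Wlower}) yields $x/N\ge(\log x)^{m/40}$. Hence $e^\Lambda\ge e^{d/8}/40$, and $d\le8\Lambda+30$. \qed

\section{Proof of Proposition \ref{p3}.}

We may assume that $S\le\epsilon N$, and we keep the notation $u,v,\cB$. Let $\ell$ be the least even integer that is at least $\log K$, and now put $Y=\ell^{2000}$. By the pigeonhole principle there is a set $\cQ$ of at least $Y/\ell^2$ primes in $[Y,2Y]$, any two of which have ratio at most $2^{1/\ell}$. Let $q_0=\max\cQ$ and $Z=q_0^\ell$. Let $a$ be the product of $\ell$ primes chosen independently and uniformly from $\cQ$. Thus $Z/2\le a\le Z$ and $Z=x^{o(1)}$.

\begin{lem}\label{l4}
If $x$ is large, then $\mathbb P(\theta a\in\cB)\le3/5$ for every real $\theta\in(0,x]$.
\end{lem}

The number $a/Z$ is a product of $\ell$ ratios $q/q_0$, and every partial product lies in $[1/2,1]$. Applying (\ref{dil}) and (\ref{ratio}) to one ratio at a time gives
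\[
\int_0^X|u(y)-u(ay/Z)|\,dy\ll\ell YS .
\]
Together with (\ref{uv}), this shows that for every value of $a$,
\[
\int_0^Xu(y)v(ay/Z)\,dy\ge N-6\delta N-O(\ell YS).
\]
By Lemma \ref{l4} with $\theta=y/Z$, the expectation of the left side is at most $3N/5$. Since $\delta$ is small, $S\gg N/(\ell Y)=N/\ell^{2001}$. \qed

\section{Proof of Theorem \ref{t2}.}

The construction uses an identity of a familiar kind,
\begin{equation}\label{identity}
k(rM+1)+1=(k+1)(r'M+1),\qquad r'=\frac{kr}{k+1}.
\end{equation}
We let $r$ run over a set that is nearly invariant under all the multipliers $k/(k+1)$ that occur.

Let $L$ be a large integer. Let $\mathcal O$ be the set of products of odd primes up to $L$ in which every exponent is less than $L^2$, and let $b=\max\mathcal O$. Let $\cR$ be the set of integers in $(b,Lb]$ whose odd part lies in $\mathcal O$. Each element of $\mathcal O$ is the odd part of $O(\log L)$ elements of $\cR$, exactly one of which lies in $(b,2b]$. In particular $|\cR|\ll|\mathcal O|\log L\le e^{O(L)}$.

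Let $x$ be large in terms of $L$. Call an integer $M\in(x/(Lb),2x/(Lb)]$ good if $p_r=rM+1$ is prime for every $r\in\cR$. For good $M$, let $\cN_M$ be the set of multiples $kp_r\le x$. Since $p_r>x/L$, we have $k<L$, and these multiples are distinct. The values $r\le2b$ alone give
\[
|\cN_M|\gg L|\mathcal O| .
\]

We count the maximal runs of consecutive integers in $\cN_M$. Suppose that $n=kp_r<x$ and $n+1\notin\cN_M$. By (\ref{identity}), $r'\notin\cR$.

Call $(k,r)$ exceptional if the odd part of $kr$, or that of the rational number $r'$, lies outside $\mathcal O$. The number $k(k+1)$ has $O(\log L)$ prime factors with multiplicity, all at most $L$. So, for each $k$, only a proportion $O(L^{-2}\log L)$ of the odd parts of $r$ give exceptional pairs. There are thus $O(|\mathcal O|)$ exceptional pairs in all.

For a pair that is not exceptional, $r'\notin\cR$ forces $r'\le b$. Then $kb<kr\le(k+1)b$. Hence $kr$ lies in $\cR$ and determines both $k$ and $r$, so there are at most $|\cR|$ such pairs. Altogether $\cN_M$ consists of $O(|\mathcal O|\log L)$ runs.

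Take any nonempty family of good $M$ no two of which share a prime $p_r$. Put $f(p)=-1$ for all their primes $p_r$, and $f(p)=1$ otherwise. As these primes exceed $\sqrt x$, the set $\cN$ is the disjoint union of the sets $\cN_M$. Therefore
\[
S\ll\frac{\log L}{L}\,N .
\]
The forms $rM+1$ are admissible, since they all equal $1$ at $M=0$. So Dickson's conjecture supplies arbitrarily large $M$ for which all $p_r$ are prime, and we may take $x=LbM-1$. This proves the last assertion of the theorem.

A good $M$ shares a prime with at most $|\cR|^2$ others. Under Hypothesis HL we can therefore choose a family with $\gg_Lx/(\log x)^{|\cR|}$ members. It remains to take $L\asymp\log A$ with $|\cR|+1\le A$. \qed

\section{Proofs of Lemmas.}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{l1}]
Hall and Tenenbaum \cite{HT} proved that, for real multiplicative functions bounded by $1$,
\[
\sum_{n\le x}f(n)\ll x\exp\Big(-0.32\sum_{p\le x}\frac{1-f(p)}p\Big).
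\]
So there is an absolute constant $E^*$ such that each sign occurs at least $x/3$ times when $E\ge E^*$.

When $E\le E^*$, the theorem of Erd\H os and Ruzsa \cite{ER} gives an absolute $c>0$ such that, for every $z\ge1$, at least $cz$ integers up to $z$ have no prime factor in $P$. Taking $z=x$ produces $cx$ positive values of $f$. Taking $z=x/p$ and multiplying by $p\in P$ produces $cxE$ negative values in all. This proves the first claim. It also shows that if $E\ge\eta$, then each sign occurs at least $c_0x$ times, where $c_0=c_0(\eta)>0$.

Let $\gamma>0$ be small in terms of $c_0$. By \cite[Theorem 1]{MR} there is an $h=h(\gamma)$ with the following property. For large $z$, and all but $\gamma z$ integers $n\in[z,2z]$, the means of $f$ over $[n,n+h]$ and over $[z,2z]$ differ by at most $\gamma$.

Suppose that $S\le\gamma c_0x/(10h)$, and let $c_0x/4\le z\le x/2$. Then $f$ is constant on $[n,n+h]$ for all but $\gamma z$ integers $n\in[z,2z]$. So $f$ takes a single value on $[z,2z]$, with at most $2\gamma z$ exceptions. Since the intervals overlap, this value does not depend on $z$. The other value then occurs at most $c_0x/2+2\gamma x$ times, which is a contradiction.
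\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
We shall choose a small $\kappa$ in terms of $\eta$, and then a large $y_0$ in terms of $\eta$ and $\kappa$. Put
\[
H=e^{y_0^2},\qquad y_j=y_0^{3^j},\qquad\alpha_j=\sum_{0\le i\le j}y_i^{-1/4}\le2y_0^{-1/4}.
\]
Let $J$ be the least index with $y_J\ge(\log\log x)^2$; then $e^{y_J^2}\le K$. For $j\le J$, let $\cQ_j$ be the set of primes $q\notin P_1$ with $y_j<\log q\le y_j^2$, and let $\omega_j(n)$ count those dividing $n$. Put
\[
\cL_j=\sum_{q\in\cQ_j}\frac1q=\log y_j+O(1).
\]
Note that $g(qm)=g(m)$ for $q\in\cQ_j$.

\smallskip
{\it Step 1: factoring $G$.} For $p\in P_1$ we have $x/p\ge K$, so the Tur\'an--Kubilius inequality gives $\sum_{k\le x/p}(\omega_j(k)-\cL_j)^2\ll\cL_jx/p$. Summing over $p$,
\begin{equation}\label{tk}
\sum_{n\le x}g(n)(\omega_j(n)-\cL_j)^2\ll xE_1\cL_j .
\end{equation}
Split $\cQ_j$ into at most $y_j^3$ blocks $\cQ_j\cap(D,De^{1/y_j}]$, where $y_j\le\log D\le y_j^2$. We call these the blocks of level $j$, and label them by $D$. Put
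\[
R_D(t)=\frac1D\sum_{q\text{ in the block}}q^{-it},\qquad
G_D(t)=\frac Dx\sum_mg(m)V(Dm/x)m^{-it}.
\]
For $q$ in the block, $V(Dm/x)=V(qm/x)+O(1/y_j)$, and both terms vanish if $qm>x$. So $G-\cL_j^{-1}\sum_DR_DG_D$ is a Dirichlet polynomial of length at most $x$, with coefficients
\[
\ll x^{-1}g(n)\big(|\omega_j(n)/\cL_j-1|+1/y_j\big).
\]
By (\ref{mv}) and (\ref{tk}),
\begin{equation}\label{factor}
\int_{-x}^x\Big|G-\frac1{\cL_j}\sum_DR_DG_D\Big|^2dt\ll\frac{E_1}{\log y_j}.
\end{equation}

\smallskip
{\it Step 2: removing most values of $t$.} Let $\cU_{-1}=[-x/H,x/H]$. For $j\ge0$, let $\cU_j$ be the set of $t\in\cU_{-1}$ such that $|R_D(t)|>D^{-\alpha_j}$ for some block of level $j$. We claim that, for each block $D$ of level $j$,
\begin{equation}\label{level}
\int_{\cU_{j-1}\setminus\cU_j}|R_DG_D|^2dt\ll y_j\exp(-y_j^{3/4})E_1 .
\end{equation}
For $j=0$ we have $D\le H$, so (\ref{mv}) gives $\int_{\cU_{-1}}|G_D|^2\ll E_1$, and the claim follows.

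Let $j\ge1$, and write $y=y_{j-1}$. There are at most $y^3=y_j$ blocks $D'$ of level $j-1$. Fix one, and put $k=\lceil\log D/\log D'\rceil$. For those $t\notin\cU_j$ with $|R_{D'}(t)|>D'^{-\alpha_{j-1}}$, we have
\[
|R_DG_D|^2\le D^{-2\alpha_j}(DD')^{2\alpha_{j-1}}|R_{D'}^kG_D|^2 .
\]
Put $T=xD'^k/D\ge x$. Then $R_{D'}^kG_D=T^{-1}\sum_{n\le2^kT}c(n)n^{-it}$, where $c(n)\ge0$ is at most $g(n)$ times the number of $k$-tuples of primes in the block $D'$ whose product divides $n$. Hence
\[
\sum_nc(n)^2\le2^kTE_1\sum_{q_1,\dots,q_{2k}}\frac1{\operatorname{lcm}(q_1,\dots,q_{2k})}\le2^kTE_1(2k)^{2k}.
\]
The last step groups the tuples according to which entries are equal, and uses that $\sum1/q\le1$ over a block. By (\ref{mv}),
\[
\int_{-x}^x|R_{D'}^kG_D|^2dt\ll(4k)^{2k}E_1 .
\]
Now $D'\le D^{1/y}$ and $k\le2(\log D)/y\le2y^5$, so $(4k)^{2k}\le D^{O((\log y)/y)}$. Also $\alpha_j-\alpha_{j-1}=y^{-3/4}$. The values of $t$ under consideration therefore contribute
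\[
\ll D^{-2y^{-3/4}+O((\log y)/y)}E_1\le\exp(-y_j^{3/4})E_1 .
\]
Summing over $D'$ proves (\ref{level}). From (\ref{factor}) and (\ref{level}) we deduce that
\begin{equation}\label{most}
\int_{\cU_{-1}\setminus\cU_J}|G|^2dt\ll E_1\sum_{j\ge0}\Big(\frac1{\log y_j}+y_j^7\exp(-y_j^{3/4})\Big)\ll\frac{E_1}{\log y_0}.
\end{equation}

The remaining set has small measure. Indeed, for a block of level $J$, take $k=\lceil\log x/\log D\rceil$. Then (\ref{mv}) gives $\int_{-x}^x|R_D|^{2k}dt\ll2^kk!=x^{o(1)}$, because $\log D\ge(\log\log x)^2$. Hence
\begin{equation}\label{measure}
|\cU_J|\le x^{2\alpha_J+o(1)}\le x^{6y_0^{-1/4}}.
\end{equation}

\smallskip
{\it Step 3: the set $\cU_J$.} Let $g_1(n)$ count the primes $p\in P_1$ dividing $n$ with $p\le x^{1-\kappa}$, and let $g_2(n)$ count those with $p>x^{1-\kappa}$. Define $G^{(1)}$ and $G^{(2)}$ from these in the same way as $G$. We have $\sum_{n\le x}(g_1(n)+g_2(n)-g(n))^2\le xE_1^2$. So, by (\ref{mv}), replacing $G$ with $G^{(1)}+G^{(2)}$ costs $O(E_1^2)$.

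By van der Corput's estimates \cite[Chapter 8]{IK} there is a $c=c(\kappa)>0$ such that, for $p\le x^{1-\kappa}$ and $|t|\le x$,
\[
\sum_kV(kp/x)k^{-it}\ll\frac xp\Big(\frac1{1+|t|}+x^{-c}\Big).
\]
Thus $G^{(1)}(t)\ll E_1((1+|t|)^{-1}+x^{-c})$. Take $y_0$ so large that $6y_0^{-1/4}\le\min(c,1/10)$. Then (\ref{measure}) gives $\int_{\cU_J}|G^{(1)}|^2\ll E_1^2$.

For $G^{(2)}$ we use the duality argument of Hal\'asz and Montgomery, with a sieve weight. Let $\omega(n)$ count the prime factors of $n$ in $(x^\kappa,x^{1/10}]$. Let $\cL=\log(1/(10\kappa))+o(1)$ be the reciprocal sum of the primes in this range, and put
\[
\nu(n)=V(n/x)\big(1-\omega(n)/\cL\big)^2 .
\]
If $n\le x$ and $g_2(n)\ne0$, then $g_2(n)=1$ and $\omega(n)=0$. So $g_2(n)V(n/x)\le\nu(n)$ for all $n$. We may write $(1-\omega(n)/\cL)^2=\sum_{r\mid n}\lambda_r$, where $r\le x^{1/5}$, $\lambda_r\ll1$ and $0\le\sum_r\lambda_r/r\le1/\cL$. Mellin inversion, with the bound $\zeta(it)\ll(2+|t|)^{1/2}\log(2+|t|)$, gives
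\[
\sum_mV(rm/x)(rm)^{it}=\frac{x^{1+it}}r\int V(y)y^{it}dy+O(x^{1/2}\log x)\qquad(|t|\le2x).
\]
Therefore $\sum_n\nu(n)n^{it}\ll x\cL^{-1}(1+t^2)^{-1}+x^{3/4}$ for such $t$. If $\phi$ has norm $1$ in $L^2(\cU_J)$, then by Cauchy--Schwarz
\[
\Big|\int_{\cU_J}G^{(2)}\phi\Big|^2\le\frac{E_1}x\sum_n\nu(n)\Big|\int_{\cU_J}\phi(t)n^{-it}dt\Big|^2
\ll\frac{E_1}x\Big(\frac x\cL+x^{3/4}|\cU_J|\Big)\ll\frac{E_1}\cL .
\]
So $\int_{\cU_J}|G^{(2)}|^2\ll E_1/\cL$. With (\ref{most}), this proves the lemma once $\cL$ and $\log y_0$ exceed $1/\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Let $b$ run over the powers of $2$ up to $\sqrt d$. Each jump of $u$ lies in $O(\log(1/\delta))$ of the intervals $(\delta X/b,X/b)$. So for some $b$, which we now fix, $u_b$ has $O(S\log(1/\delta)/\log d)$ jumps in $(\delta X,X)$. If $\epsilon_1$ is small, this number is at most $\delta^2N/Y$. Hence, for each integer $k\le4Y/\delta$,
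\begin{equation}\label{coarse}
u_b(y)=u_b(k\fl{y/k})\quad\text{for }y\in(2\delta X,X)\text{ outside a set of measure }4\delta N .
\end{equation}
By (\ref{dil}) we also have $\|u-u_b\|\le N/\sqrt d\le\delta N$. Moreover, for every $k\ge1$ and $z\le X$,
\begin{equation}\label{mass}
\int_0^zu_k(y)\,dy\le z\sum_{p\in P,\ p\le z/k}\frac1p .
\end{equation}
By (\ref{structure}), the interval $(0,2\delta X)$ thus contributes $O(\delta N)$ to each $\|u_k\|$.

We first bound $\|u_q\|$ from below, for $Y<q\le2Y$. Let $k$ be the power of $2$ in $(2Y/\delta,4Y/\delta]$. Then $b\mid k$ and $f(2)=1$, so the right side of (\ref{coarse}) equals $u_k(y)$. It follows that $\|u_k\|\ge N-O(\delta N)$, and by (\ref{mass}),
\[
\sum_{p\in P,\ p\le X/k}\frac Xp\ge N-O(\delta N).
\]
For each $p$ in this sum, at least $(1-E)X/(qp)-2$ integers up to $X/q-1$ are $p$ times a number with no prime factor in $P$. Each such integer contributes $q$ to $\|u_q\|$. Since $q\le\delta k\le\delta X/p$, we obtain
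\begin{equation}\label{uq}
\|u_q\|\ge(1-E-2\delta)\sum_{p\in P,\ p\le X/k}\frac Xp\ge N-O(\delta N).
\end{equation}

Next let $\mathcal Z=\{n\in\cN:u_b(n)=0\}$, so that $|\mathcal Z|\le N/\sqrt d$. Applying (\ref{coarse}) with $k=q$ gives
\[
\|u_q(1-u_b)\|\le q\,\#\{n\in\mathcal Z:q\mid n\}+O(\delta N).
\]
Let $\omega(n)$ now count the prime factors of $n$ in $(Y,2Y]$. None of these primes lies in $P$, so
\[
\sum_{n\in\cN}\omega(n)^2\le\sum_{Y<q,q'\le2Y}\frac{xE}{\operatorname{lcm}(q,q')}\ll N .
\]
By Cauchy--Schwarz, $\sum_{n\in\mathcal Z}\omega(n)\ll Nd^{-1/4}$. There are $O(d)$ primes $q$, so for large $d_0$,
\[
\sum_{Y<q\le2Y}\|u_q(1-u_b)\|\ll YNd^{-1/4}+\delta dN\ll\delta dN .
\]
The lemma follows from this, from (\ref{uq}), and from the identity $\|u_q-u_b\|=2\|u_q(1-u_b)\|+\|u_b\|-\|u_q\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
If $\theta<1$, then $\theta a<x/K$, and so $\theta a\notin\cB$. We may therefore assume that $\theta\ge1$.

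Put $z=Z^{1/1000}$, so that $z\ge\ell^{2\ell}\ge K^2$. Write $a=a_1a_2$, where $a_1,a_2\le Z^{1/2}$ are independent products of $\ell/2$ primes. The probabilities $\alpha_m=\mathbb P(a_1=m)$ satisfy $\alpha_m\le(\ell/2)!/|\cQ|^{\ell/2}\le(\ell^3/q_0)^{\ell/2}$. Hence
\begin{equation}\label{alpha}
\sum_m\alpha_m^2\le zZ^{-1/2}.
\end{equation}

We shall find a set $\mathcal P$ of primes in $(K,Z]$ with reciprocal sum $\log2+o(1)$, and a random integer $n\in\{\fl{\theta a},\fl{\theta a}-1\}$, such that
\begin{equation}\label{goal}
\sum_{r\in\mathcal D}\Big|\mathbb P(r\mid n)-\frac1r\Big|=o(1)
\end{equation}
uniformly in $\theta$. Here $\mathcal D$ consists of the primes of $\mathcal P$ and the products of two distinct such primes. By Bonferroni's inequality, $n$ then has a prime factor in $\mathcal P$ with probability at least $\log2-\frac12(\log2)^2-o(1)>2/5$. In view of (\ref{rough}), this proves the lemma.

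\smallskip
{\it Case 1: there is no positive integer $k\le z^{10}$ for which $k\theta$ is within $z^{10}/Z$ of an integer.} Take $n=\fl{\theta a}$, and let $\mathcal P$ be the set of primes in $(z^{1/2},z]$. Let $r\in\mathcal D$ and $1\le h\le z^3$. By Dirichlet's theorem there are coprime integers $b,c$ with $1\le c\le Z/z^7$ and $|ch\theta/r-b|\le z^7/Z$. We must have $c>z^7$, as otherwise $k=ch$ would contradict the hypothesis of this case. Vinogradov's bilinear estimate \cite[Section 13.4]{IK} and (\ref{alpha}) now give
\[
\mathbb E\,e^{2\pi ih\theta a/r}\ll\Big(\sum_m\alpha_m^2\Big)\Big(\frac Zc+Z^{1/2}+c\Big)^{1/2}\log Z\ll z^{-5/2}\log Z .
\]
The condition $r\mid n$ says that the fractional part of $\theta a/r$ is less than $1/r$. So the Erd\H os--Tur\'an inequality gives
\[
\mathbb P(r\mid n)=1/r+O(z^{-5/2}\log^2Z).
\]
Since $|\mathcal D|\le z^2$, (\ref{goal}) follows.

\smallskip
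{\it Case 2: $k\theta=w+\beta$, where $k,w$ are integers, $1\le k\le z^{10}$ and $|\beta|\le z^{10}/Z$.} Here $1\le w\le x^2$. Let $\mathcal P$ be the set of primes in $(z^{40},z^{80}]$ that do not divide $w$. Only $O(\log x)$ primes are omitted, so the reciprocal sum is $\log2+o(1)$.

The integer $s=k\fl{\theta a}-wa$ satisfies $|s|\le2z^{10}$. It is characterized by the conditions
\[
wa+s\equiv0\pmod k,\qquad0\le\beta a-s<k .
\]
Divide the sample space into $O(z^{30})$ cells, according to $s$ and the residues of $a_1$ and $a_2$ modulo $k$. Each cell is defined by these two residues and by the condition that $a_1a_2$ lies in an interval. Put $n=\fl{\theta a}$ if $s\ne0$, and $n=\fl{\theta a}-1$ if $s=0$. On each cell we then have $kn=wa+s'$, for a fixed integer $s'$ with $0<|s'|\le2z^{10}$.

Every $r\in\mathcal D$ is coprime to $kws'a$. So, on a cell $\mathcal C$, the condition $r\mid n$ places $a$ in one reduced class modulo $r$. Detect this class with Dirichlet characters. The principal characters contribute $1/\varphi(r)$ in total over the cells. Any other character agrees at $a$ with a primitive character of conductor $r'\in\mathcal D$, and
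\[
\sum_{r\in\mathcal D,\ r'\mid r}\frac1{\varphi(r)}\ll\frac1{r'}\le z^{-40}.
\]
Therefore
\[
\sum_{r\in\mathcal D}\Big|\mathbb P(r\mid n)-\frac1{\varphi(r)}\Big|
\ll z^{-40}\sum_{\mathcal C}\ \sum_{r'\le z^{160}}\ \sideset{}{^*}\sum_{\chi\bmod r'}\big|\mathbb E\,\chi(a)1_{\mathcal C}\big| ,
\]
where the star denotes primitive characters. The bilinear form of the large sieve \cite[Chapter 28]{Da} states that
\[
\sum_{r'\le R}\ \sideset{}{^*}\sum_{\chi\bmod r'}\max_U\Big|\sum_{\substack{m_1,m_2\le M\\ m_1m_2\le U}}\xi_{m_1}\xi'_{m_2}\chi(m_1m_2)\Big|\ll(M+R^2)\|\xi\|_2\|\xi'\|_2\log2M .
\]
Apply this with $M=Z^{1/2}$ and $R=z^{160}$. By (\ref{alpha}), each cell contributes $O(z\log Z)$ to the triple sum. The total error is thus $O(z^{-9}\log Z)$. Since $\sum_{r\in\mathcal D}(1/\varphi(r)-1/r)=o(1)$, we again obtain (\ref{goal}).
\end{proof}

\end{document}
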